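\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Sim}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\IND}{\mathbb I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Causal optimal transport and the $H'$-hypothesis\\ for enlargements of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acciaio, Backhoff Veraguas and Zalashko proved that a Brownian motion stays a semimartingale in a larger filtration exactly when a causal transport problem with total variation cost is finite under some equivalent measure. We show that this is the endpoint $q=1$ of a scale of weak causal transport problems, $1\le q\le 2$. The other endpoint characterizes the $H'$-hypothesis, that is, the preservation of all semimartingales. The characterization extends to every separable filtration whose martingales are continuous. Its dual form gives a necessary and sufficient condition for the $H'$-hypothesis between two arbitrary filtrations. We also prove that no linear cost characterizes the $H'$-hypothesis, and that the total variation criterion is valid for a L\'evy process if and only if its jumps are summable. When neither the positive nor the negative jumps are summable, no other cost can replace it.
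\\[2ex]
\noindent\textbf{MSC2020 subject classifications:} 60G44, 60G48, 60G51, 49Q22.
\end{abstract}

\section{Introduction}

Optimal transport compares two probability measures through the cheapest way of coupling them. When the measures are laws of stochastic processes, it is natural to admit only couplings that do not look into the future. This \emph{causality} constraint has its roots in \cite{YW71} and was brought into transport theory by Lassalle \cite{Las18}. For recent work in continuous time see \cite{CL24} on the structure of causal couplings, \cite{BBEZ26,JL26} on computation and stability, \cite{BL26} on transport inequalities, and \cite{LO26} on L\'evy processes.

The link with enlargement of filtrations is due to Acciaio, Backhoff Veraguas and Zalashko. Let $B$ be a Brownian motion on $[0,T]$ under $\PP$, with natural filtration $\F$, and let $\G\supseteq\F$. Their main theorem \cite[Theorem 3.2]{ABZ20} states that $B$ is a $\G$-semimartingale if and only if, for some $\nu\sim\PP$,
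\begin{equation}\label{eq:ABZ}
\inf\big\{\EE^\pi[V_T(B-\omega)]:\ \pi\text{ is a causal plan from Wiener measure to }(\G,\nu)\big\}<\infty .
\end{equation}
Here $\omega$ is the source path and $V_T$ is the total variation.

The aim of this article is to pass from one martingale to all of them. The \emph{$H'$-hypothesis} holds if every $\F$-semimartingale is a $\G$-semimartingale. It has well-known sufficient conditions, for initial enlargements \cite{Jac85}, for honest times \cite{JY78,Jeu80}, and under finite information \cite{ADI06}; see the survey \cite{GJ23}. A necessary and sufficient condition for patching together local decompositions of one process is given in \cite{Son13}. On the transport side, \cite[Remark 3.6]{ABZ20} notes that finiteness of the Cameron--Martin cost implies the $H'$-hypothesis, whereas \eqref{eq:ABZ} does not. The Cameron--Martin condition is not necessary, as the enlargement with the last zero of $B$ shows.

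Our main result identifies a cost that is exactly right. Put $\Lambda=B-\omega$. If $\Lambda$ is absolutely continuous, the cost is
\begin{equation}\label{eq:Marton}
\EE^\pi\Big[\int_0^T\Big(\EE^\pi\big[\,|\dot\Lambda_t|\ \big|\ \F_t\big]\Big)^2dt\Big],
\end{equation}
and singular $\Lambda$ are handled by dual predictable projection. We prove that the $H'$-hypothesis holds if and only if the causal problem with this cost is finite for some $\nu\sim\PP$. With an exponent $q\in[1,2]$ in place of $2$, finiteness is equivalent to the preservation of all stochastic integrals with integrand in $L^p$, where $1/p+1/q=1$; see Theorem~\ref{thm:main}. The case $q=1$ is \eqref{eq:ABZ}. The theorem holds for any continuous local martingale in any filtration, and Theorem~\ref{thm:cont} extends the case $q=2$ to infinitely many martingales. We keep the Wiener source and the usual notion of causality, read on the clock of the martingale. In \cite[Remark 3.7]{ABZ20}, by contrast, continuous semimartingales are reached by weakening the causality constraint.

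A second contribution is a dual problem, which is meaningful for any two filtrations, with or without jumps. It sums the squared violations of causality along a partition. We show that the $H'$-hypothesis holds if and only if these sums are bounded under some equivalent measure; see Theorem~\ref{thm:general}.

Finally, we ask whether a simpler or more general statement is possible. One would like a cost of the usual form $\EE^\pi[c]$, and one would like to allow jumps. Both wishes fail, for every source that starts from trivial information. No family of linear costs characterizes the $H'$-hypothesis (Theorem~\ref{thm:nolinear}). For a L\'evy process, the total variation criterion is valid precisely when the jumps are summable. If neither the positive nor the negative jumps are summable, then no cost, linear or not, characterizes the semimartingale property (Theorem~\ref{thm:levy}).

Several ideas are borrowed. Costs of the shape \eqref{eq:Marton} go back to Marton \cite{Mar96}, and are called weak costs in \cite{GRST17}. Theorem~\ref{thm:fixed} follows the pattern of \cite[Theorem 3.1]{ABZ20}. The study of the $H'$-hypothesis through the drift operator, the closed graph theorem and a change of probability is due to Jeulin \cite[Ch.~II]{Jeu80}; see also \cite{JY79}. The randomization we use comes from the factorization theory of Nikishin and Maurey \cite{Nik70,Mau74}. We therefore claim no novelty for the estimates \eqref{eq:two1} and \eqref{eq:two2}, in which a martingale is measured under one probability and its drift under another. We have not been able to compare them with \cite{Jeu80} in detail. What is new, to our knowledge, is the passage to a single measure (Lemma~\ref{lem:weight}), the resulting transport and dual characterizations, and the negative results.

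Section~\ref{sec:setting} contains the setting and two lemmas. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:dual} treats arbitrary filtrations and duality, and Section~\ref{sec:limits} contains the negative results. The classical facts that we use are listed in the appendix as (A1)--(A5).\\

\noindent{\bf Notation.} We write $V_t(U)$ for the variation of $U$ on $[0,t]$, and $H\cdot U$ for the stochastic or Stieltjes integral. Integrals without limits are over $(0,T]$. The \emph{drift} of a special semimartingale is the predictable finite variation part of its canonical decomposition. The symbol $\EE$ without superscript refers to $\PP$. We set $\varkappa=\sqrt{2/\pi}$, the first absolute moment of a standard Gaussian variable. Filtrations built from others are understood to be augmented in the usual way.

\section{Setting and preliminary results}\label{sec:setting}

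\subsection{Causal transport.}
We fix a probability space $(\Y,\G_T,\PP)$ and filtrations $\F\subseteq\G$ on $[0,T]$ that satisfy the usual conditions. We do not require $\G_T=\F_T$. A \emph{source} is a Polish probability space $(\X,\lambda)$ with a right-continuous filtration $\F^\X$ that generates the Borel $\sigma$-field.

\begin{definition}[Causal transport plan]
Let $\nu\sim\PP$. A coupling $\pi$ of $\lambda$ and $\nu$ is \emph{causal} if
\begin{equation}\label{eq:causal}
\EE^\pi\big[g(y)\,\big(f(x)-\EE^\lambda[f|\F^\X_t](x)\big)\big]=0
\end{equation}
for all $t$, all bounded Borel $f$, and all bounded $\G_t$-measurable $g$.
\end{definition}

Equivalently, the bounded martingales of the source remain martingales under $\pi$ in the \emph{joint filtration} $\J$ generated by $\F^\X$ and $\G$; see \cite{BY78} and \cite[Remark 2.3, Lemma 5.4]{ABZ20}. If the source is a Brownian motion or a L\'evy process with its natural filtration, this means that its increments after time $t$ are independent of $\J_t$, for every $t$.

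\subsection{Transport along a clock.}
Let $C$ be a continuous, increasing, $\F$-adapted process with $C_0=0$, and put $\tau_s=T\wedge\inf\{t:C_t>s\}$. Let $\gamma$ be the law of a finite or countable family $\omega=(\omega^k)$ of independent Brownian motions on $[0,\infty)$. We denote by $\Pi_C(\gamma,\nu)$ the set of plans from $\gamma$ to $\nu$ that are causal for the target filtration $(\G_{\tau_s})_{s\ge0}$. We also set
\[
W^k_t(\omega,y):=\omega^k_{C_t(y)},\qquad t\in[0,T].
\]
If $C_t=t$, then $W=\omega$ on $[0,T]$ and we recover the plans in \eqref{eq:ABZ}.

\begin{lemma}\label{lem:clock}
(a) Under any $\pi\in\Pi_C(\gamma,\nu)$, the $W^k$ are continuous local martingales in a filtration $\HH\supseteq\G$, and $\langle W^k,W^l\rangle=\delta_{kl}C$.

(b) Let $\xi^k$ be continuous $(\nu,\G)$-local martingales, null at $0$, with $\langle\xi^k,\xi^l\rangle=\delta_{kl}\,\sigma_k^2\cdot C$ for some $\F$-predictable $\sigma_k\ge0$. Then there is $\hat\pi\in\Pi_C(\gamma,\nu)$ under which $\xi^k=\sigma_k\cdot W^k$ for all $k$.
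\end{lemma}

\begin{proof}
We use the rules for time changes in \cite[Ch.~V, \S1]{RY99}.

(a) By causality, the $\omega^k$ are independent Brownian motions in the joint filtration $(\J_s)_{s\ge0}$. Since $\{C_t\le s\}=\{t\le\tau_s\}$, each $C_t$ is a $\J$-stopping time and $\G_t\subseteq\J_{C_t}$. Take $\HH_t=\J_{C_t}$.

(b) The processes $\hat\xi^k_s=\xi^k_{\tau_s}$ are orthogonal continuous $(\G_{\tau_s})$-local martingales. Their brackets are $\int_0^s\hat\sigma_k(u)^2du$, where $\hat\sigma_k(u)=\sigma_k(\tau_u)\IND_{\{u<C_T\}}$. Adjoin an independent $\omega'$ with law $\gamma$, and set
\[
\beta^k=\big(\hat\sigma_k^{-1}\IND_{\{\hat\sigma_k>0\}}\big)\cdot\hat\xi^k+\IND_{\{\hat\sigma_k=0\}}\cdot\omega'^k .
\]
By L\'evy's theorem the $\beta^k$ are independent Brownian motions in the product filtration, and $\hat\xi^k=\hat\sigma_k\cdot\beta^k$. So the law $\hat\pi$ of $(\beta,y)$ is causal. Undoing the time change gives $\xi^k=\sigma_k\cdot W^k$.
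\end{proof}

\subsection{A change of measure.}
Functional analysis will give us a weight $Z$ that makes certain drifts integrable. Passing to the measure $Z\PP$ creates a new drift, and divides conditional expectations by $\EE[Z|\F_t]$, which may be small. The next lemma modifies $Z$ so that both effects are controlled.

\begin{lemma}\label{lem:weight}
Let $Z$ be a random variable with $0<Z\le1$. Put
\[
L_t=\inf_{s\le t}\EE[Z|\F_s],\qquad D=ZL_T,\qquad D^\F_t=\EE[D|\F_t],\qquad D^\G_t=\EE[D|\G_t].
\]
Then $0<L\le 1$, and
\begin{equation}\label{eq:weight}
0<D\le ZL_t,\qquad L_t^2\le 4D^\F_t\quad(t\in[0,T]),\qquad \EE\Big[\int L_-^{-2}\,d[D^\G]\Big]\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The martingale $Y_t=\EE[Z|\F_t]$ has a positive terminal value, so $L_T>0$. The first claim in \eqref{eq:weight} follows because $L$ is decreasing.

Under the probability $Q$ proportional to $Z\PP$, the process $1/Y$ is an $\F$-martingale. By Doob's maximal inequality, the event $\{\inf_{s\ge t}Y_s\ge Y_t/2\}$ has $Q$-probability at least $1/2$ given $\F_t$. On this event $L_T\ge L_t/2$. Hence
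\[
D^\F_t=Y_t\,\EE^Q[L_T|\F_t]\ge Y_tL_t/4\ge L_t^2/4 .
\]

For the last claim put $w=n\wedge L^{-2}$. This process is bounded, adapted and increasing. For $s<t$,
\[
\EE\big[w_s([D^\G]_t-[D^\G]_s)\big]=\EE\big[w_s((D^\G_t)^2-(D^\G_s)^2)\big]\le\EE\big[w_t(D^\G_t)^2\big]-\EE\big[w_s(D^\G_s)^2\big].
\]
Summing along a partition of $[0,T]$ gives at most $\EE[w_TD^2]\le1$. Let the mesh tend to $0$, then let $n\to\infty$, and apply Fatou's lemma.
\end{proof}

\section{Causal optimal transport and the $H'$-hypothesis}\label{sec:main}

In this section $X$ is a real continuous $(\PP,\F)$-local martingale with $X_0=0$. The clock is $C=\langle X\rangle$, and $\gamma$ is one-dimensional Wiener measure. We fix $q\in[1,2]$ and its conjugate exponent $p\in[2,\infty]$.

\subsection{The case of a continuous martingale}
Let $\pi$ be a plan with second marginal $\nu$, and let $U$ be a continuous process on the product space. We define a cost $\T^\pi_q(U)$ as follows.
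\begin{itemize}
\item For $q=1$, we set $\T_1^\pi(U)=\EE^\pi[V_T(U)]$.
\item For $q>1$, suppose that $V_T(U)$ is integrable and that the $\F$-dual predictable projection of $V(U)$ has the form $a\cdot C$. Then $\T_q^\pi(U)=\EE^\nu[\int a^q\,dC]$. In all other cases $\T_q^\pi(U)=+\infty$.
\end{itemize}
If $U$ depends on $y$ only, we write $\T^\nu_q(U)$. When $q>1$ and $V_T(U)$ is integrable, $L^p$--$L^q$ duality on the predictable $\sigma$-field gives
\begin{equation}\label{eq:LpLq}
\T^\pi_q(U)^{1/q}=\sup\Big\{\EE^\pi\Big[\int H\,dV(U)\Big]:\ H\ge0\ \ \F\text{-predictable},\ \EE^\nu\Big[\int H^p\,dC\Big]\le1\Big\}.
\end{equation}
The transport problem that we study is
\begin{equation}\label{eq:problem}
\inf_{\pi\in\Pi_C(\gamma,\nu)}\T_q^\pi(X-W).
\end{equation}
We first solve it for a fixed target measure.

\begin{theorem}\label{thm:fixed}
Let $\nu\sim\PP$. The following are equivalent:
\begin{itemize}
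\item[(i)] $X$ is a $\G$-semimartingale, and its $(\nu,\G)$-drift $A$ satisfies $\T^\nu_q(A)<\infty$;
\item[(ii)] the problem \eqref{eq:problem} is finite.
\end{itemize}
In that case the value of \eqref{eq:problem} is $\T_q^\nu(A)$. It is attained by a plan that does not depend on $q$, under which $X-W=A$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: The $(\nu,\G)$-local martingale $\xi=X-A$ has bracket $C$. Lemma~\ref{lem:clock}(b) with $\sigma=1$ gives a plan under which $W=\xi$. Its cost is $\T^\nu_q(A)$.

$(ii)\Rightarrow(i)$: Let $\pi$ have finite cost, and put $\Lambda=X-W$. By Lemma~\ref{lem:clock}(a), $X$ is an $\HH$-semimartingale. By (A1) it is a $\G$-semimartingale; write $X=\xi+A$ under $\nu$. Let $S_n=T\wedge\inf\{t:C_t+V_t(A)\ge n\}$. For bounded $\G$-predictable $g$ we have $g\cdot\xi+g\cdot A=g\cdot W+g\cdot\Lambda$. Both local martingales have bounded brackets up to $S_n$, so
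\[
\EE^\nu[(g\cdot A)_{S_n}]=\EE^\pi[(g\cdot\Lambda)_{S_n}].
\]
Take $g=H\,dA/dV(A)$, with $H\ge0$ bounded and $\F$-predictable. By monotone convergence,
\[
\EE^\nu\Big[\int H\,dV(A)\Big]\le\EE^\pi\Big[\int H\,dV(\Lambda)\Big]
\]
for every $\F$-predictable $H\ge0$. Taking $H=1$, and using \eqref{eq:LpLq} if $q>1$, we get $\T^\nu_q(A)\le\T^\pi_q(\Lambda)$. This also proves optimality of the plan found above.
\end{proof}

We come to the main result of the article.

\begin{theorem}[Preservation of stochastic integrals and the $H'$-hypothesis]\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(i)] $H\cdot X$ is a $\G$-semimartingale for every $\F$-predictable $H$ with $\int|H|^pdC<\infty$ a.s.\ (for every bounded $\F$-predictable $H$, if $p=\infty$);
\item[(ii)] the causal transport problem \eqref{eq:problem} is finite for some $\nu\sim\PP$.
\end{itemize}
In particular, suppose that $X$ has the predictable representation property in $\F$, as a Brownian motion has in its natural filtration. Then the $H'$-hypothesis holds if and only if \eqref{eq:problem} with $q=2$ is finite for some $\nu\sim\PP$.
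\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: By Theorem~\ref{thm:fixed}, $X=\xi+A$ under $(\nu,\G)$, with $\T_q^\nu(A)<\infty$. For $p=\infty$ we are done by (A1). Let $p<\infty$, and let $H$ be as in (i). The $\F$-stopping times $R_n=T\wedge\inf\{t:\int_0^t|H|^pdC\ge n\}$ are a.s.\ equal to $T$ for large $n$. By \eqref{eq:LpLq},
\[
\EE^\nu\Big[\int_0^{R_n}|H|\,dV(A)\Big]\le n^{1/p}\,\T^\nu_q(A)^{1/q}.
\]
Thus $\int|H|\,dV(A)<\infty$ a.s. Also $\int H^2dC<\infty$ a.s., because $p\ge2$. So $H\cdot\xi+H\cdot A$ is a $\G$-semimartingale. It equals $H\cdot X$, since both are limits in probability of $(H\IND_{\{|H|\le n\}})\cdot X$.

$(i)\Rightarrow(ii)$: Taking $H=1$, we can write $X=\xi+A$ under $(\PP,\G)$. Let $\|\cdot\|_r$ be the $L^r$-norm for the measure $dC\,d\PP$ on the $\F$-predictable $\sigma$-field. If $N$ is a null set of this measure, then $\IND_N\cdot X=0$, so $dV(A)$ does not charge $N$.

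\emph{Step 1: a bound with two measures.} Let $\|H\|_p<\infty$, and let $A'$ be the $\G$-drift of $H\cdot X$. Uniqueness of the canonical decomposition gives $\IND_{\{|H|\le n\}}\cdot A'=(H\IND_{\{|H|\le n\}})\cdot A$ for all $n$. Hence $\int|H|\,dV(A)=V_T(A')<\infty$ a.s.

It follows that the convex set $\{\int H\,dV(A):H\ge0,\ \|H\|_p\le1\}$ is bounded in probability. Otherwise there are $\varepsilon>0$ and $H_n\geq 0$ with $\|H_n\|_p\le1$ and $\PP(\int H_n\,dV(A)>4^n)>\varepsilon$. Then $H=\sum_n2^{-n}H_n$ contradicts the previous paragraph. By (A4) there is a random variable $Z>0$ with
\begin{equation}\label{eq:two1}
\EE\Big[Z\int H\,dV(A)\Big]\le\|H\|_p\qquad\text{for all $\F$-predictable }H\ge0 .
\end{equation}
Decreasing $Z$, we may assume that $Z(1+C_T)\le1$.

\emph{Step 2: a single measure.} Take $L$ and $D$ from Lemma~\ref{lem:weight}, and let $\nu=D\PP/\EE[D]$. Let $|\cdot|_r$ be the $L^r$-norm for the measure $D\,dC\,d\PP$. This measure has mass at most $1$, so $|H|_2\le|H|_p$. For $2\le r<\infty$ and $\F$-predictable $H\ge0$, \eqref{eq:weight} gives
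\[
\|HL_-\|_r^r\le\EE\Big[\int H^rL_-^2\,dC\Big]\le4\,\EE\Big[\int H^rD^\F_-\,dC\Big]=4\,|H|_r^r .
\]
Thus $\|HL_-\|_r\le2|H|_r$, and this is also true for $r=\infty$.

By Girsanov's theorem, the $(\nu,\G)$-drift of $X$ is $A^\nu=A+(1/D^\G_-)\cdot[D^\G,\xi]$, where the bracket is continuous. We now use in turn $D\le ZL_-$ and predictable projection, then \eqref{eq:two1} and the Kunita--Watanabe inequality, then \eqref{eq:weight}:
\begin{align*}
\EE\Big[D\int H\,dV(A^\nu)\Big]
&\le\EE\Big[Z\int HL_-\,dV(A)\Big]+\EE\Big[\int H\,dV([D^\G,\xi])\Big]\\
&\le\|HL_-\|_p+\EE\Big[\int L_-^{-2}\,d[D^\G]\Big]^{1/2}\|HL_-\|_2\ \le\ 4\,|H|_p .
\end{align*}
The choice $H=1$ shows that $V_T(A^\nu)$ is $\nu$-integrable. Then \eqref{eq:LpLq} gives $\T_q^\nu(A^\nu)<\infty$, and Theorem~\ref{thm:fixed} gives (ii).

For the last assertion, note that under the representation property every $\F$-semimartingale is the sum of an adapted finite variation process and an integral $H\cdot X$ with $\int H^2dC<\infty$.
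\end{proof}

\begin{remark}
For $q=1$, statement (i) just says that $X$ is a $\G$-semimartingale. If $X$ is the canonical Brownian motion, this case is \cite[Theorem 3.2]{ABZ20}. The range $q\le2$ is the natural one, since $H\cdot X$ is defined only when $\int H^2dC<\infty$. Continuous semimartingales are covered by subtracting their $\F$-drift.
\end{remark}

\subsection{Some examples}\label{sec:ex}
We evaluate \eqref{eq:problem} at $\nu=\PP$ for three classical enlargements of a Brownian filtration. Their drifts are recalled in \cite[Section 2.2.1]{ABZ20}. In each case $a$ is the density in the definition of $\T^\PP_q(A)$.

$(1)$ \emph{Brownian bridge.} Here $dA_t=(B_T-B_t)(T-t)^{-1}dt$, so $a_t=\varkappa(T-t)^{-1/2}$. The value is finite exactly for $q<2$. This agrees with the theorem of Jeulin and Yor \cite{JY79} that the $H'$-hypothesis fails for this enlargement.

$(2)$ \emph{Last zero.} Let $\zeta$ be the last zero of $B$ before $T$, and enlarge progressively with $\zeta$. Put $\Phi_t=\PP(\zeta>t|\F_t)$ and $\varphi_t=\varkappa(T-t)^{-1/2}\exp(-B_t^2/(2(T-t)))$. The density of $V(A)$ is $\varphi/\Phi$ before $\zeta$ and $\varphi/(1-\Phi)$ after $\zeta$. Hence $a=2\varphi$. Since $\EE[\varphi_t^2]=\varkappa^2(T^2-t^2)^{-1/2}$, the value for $q=2$ equals $4$. The Cameron--Martin cost is infinite.

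$(3)$ \emph{Bessel process.} Let $dR_t=dB_t+dt/R_t$ with $R_0>0$, and enlarge with $J_t=\inf_{s\ge t}R_s$. Then $dA_t=2dJ_t-dt/R_t$, where $dJ$ is singular. The $\F$-dual predictable projection of $A$ vanishes, so $a=2/R$ and the value for $q=2$ is finite. Thus the quadratic cost can be finite although the drift is not absolutely continuous.

\section{Arbitrary filtrations and duality}\label{sec:dual}

\subsection{The general case}
We now assume nothing about $\F\subseteq\G$ beyond the usual conditions. Let $\Sim$ be the set of processes $g=\sum_ig_i\IND_{(t_i,t_{i+1}]}$, where $0=t_0<\dots<t_m=T$, each $g_i$ is $\G_{t_i}$-measurable, and $|g_i|\le1$. For $\nu\sim\PP$ define the \emph{causality defect}
\begin{equation}\label{eq:defect}
\D(\nu):=\sup\ \sum_i\EE^\nu\Big[\big(\EE^\nu[g_i|\F_{t_{i+1}}]-\EE^\nu[g_i|\F_{t_i}]\big)^2\Big],
\end{equation}
the supremum being over all such partitions and all such $g_i$. It vanishes exactly when the diagonal coupling of $(\F,\nu)$ with $(\G,\nu)$ satisfies \eqref{eq:causal}.

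The differences $u_i$ inside the square in \eqref{eq:defect} are orthogonal in $L^2(\nu)$. For a square-integrable $(\nu,\F)$-martingale $M$ with $M_0=0$ we have $\EE^\nu[(g\cdot M)_T]=\EE^\nu[M_T\sum_iu_i]$. Therefore
\begin{equation}\label{eq:defect2}
\D(\nu)^{1/2}=\sup\big\{\EE^\nu[(g\cdot M)_T]:\ g\in\Sim,\ M\text{ a $(\nu,\F)$-martingale},\ M_0=0,\ \EE^\nu[M_T^2]\le1\big\}.
\end{equation}
We denote by $\M$ the Hilbert space of square-integrable $(\PP,\F)$-martingales null at $0$, with norm $\|M\|=\EE[M_T^2]^{1/2}$.

\begin{theorem}[The $H'$-hypothesis for arbitrary filtrations]\label{thm:general}
The following are equivalent:
\begin{itemize}
\item[(i)] every $\F$-semimartingale is a $\G$-semimartingale;
\item[(ii)] $\D(\nu)<\infty$ for some $\nu\sim\PP$;
\item[(iii)] for some $\nu\sim\PP$, every square-integrable $(\nu,\F)$-martingale is a $(\nu,\G)$-quasimartingale.
\end{itemize}
\end{theorem}

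\begin{proof}
The implication $(ii)\Rightarrow(iii)$ follows from \eqref{eq:defect2}. The implication $(iii)\Rightarrow(i)$ follows from (A1), (A2) and (A5). Assume (i). Each $M\in\M$ is then a special $\G$-semimartingale. Write $M=\tilde M+A^M$ for its canonical decomposition under $\PP$. By (A3), $\|\tilde M\|\le2\|M\|$.

\emph{Step 1: the set $\mathcal K=\{V_T(A^M):\|M\|\le1\}$ is bounded in probability.} The adapted c\`adl\`ag finite variation processes null at $0$ form a complete metric vector space for the distance $\EE[1\wedge V_T(A-A')]$. The linear map $M\mapsto A^M$ from $\M$ into this space has a closed graph, because $\EE[(A^M_t)^2]\le9\|M\|^2$ for each $t$. By the closed graph theorem it is continuous, which proves the claim.

\emph{Step 2: so is the convex hull of $\mathcal K$.} Take $M^1,\dots,M^n$ in the unit ball of $\M$ and convex weights $\theta_k$. Let $\rho=\sum_kV(A^{M^k})$ and $\alpha_k=dA^{M^k}/d\rho$. Then
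\[
\sum_k\theta_kV_T(A^{M^k})\le\Sigma:=\int\Big(\sum_k\theta_k\alpha_k^2\Big)^{1/2}d\rho .
\]
Let $G_k$ be independent standard Gaussian variables on an auxiliary space, with probability $\PP'$. Put $M^G=\sum_kG_k\sqrt{\theta_k}\,M^k$ and
\[
U=V_T(A^{M^G})=\int\Big|\sum_kG_k\sqrt{\theta_k}\,\alpha_k\Big|\,d\rho .
\]
For fixed $y$ we have $\EE'[U]=\varkappa\Sigma$, and $\EE'[U^2]\le\Sigma^2$ by Minkowski's inequality. The Paley--Zygmund inequality gives $\PP'(U\ge\Sigma/3)\ge\varkappa^2/4>1/7$. Moreover $\EE'[\|M^G\|^2]\le1$. Hence, for all $r,R>0$,
\[
\PP(\Sigma>3r)\le7\,(\PP\otimes\PP')(U>r)\le7R^{-2}+7\sup_{\|M\|\le R}\PP\big(V_T(A^M)>r\big).
\]
By Step 1, the right-hand side is small if first $R$ and then $r$ is large. This proves the claim. By (A4) there is a random variable $Z$ with $0<Z\le1$ and
\begin{equation}\label{eq:two2}
\EE[Z\,V_T(A^M)]\le\|M\|,\qquad M\in\M .
\end{equation}

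\emph{Step 3: a weighted bound.} Take $L$ and $D$ from Lemma~\ref{lem:weight}. Let $M\in\M$ and $g\in\Sim$. The martingale $N=L_-\cdot M$ belongs to $\M$, with $A^N=L_-\cdot A^M$ and $\tilde N=L_-\cdot\tilde M$. By \eqref{eq:weight}, \eqref{eq:two2} and the Kunita--Watanabe inequality,
\begin{align*}
\EE[D\,(g\cdot A^M)_T]&\le\EE[Z\,V_T(A^N)]\le\|N\|,\\
\EE[D\,(g\cdot\tilde M)_T]&=\EE\Big[\int g\,d[D^\G,\tilde M]\Big]\le\EE\Big[\int L_-^{-2}\,d[D^\G]\Big]^{1/2}\|\tilde N\|\le2\|N\| .
\end{align*}
Adding these, we obtain
\begin{equation}\label{eq:key}
\EE[D\,(g\cdot M)_T]\le3\,\|L_-\cdot M\| .
\end{equation}

\emph{Step 4: the defect is finite.} For $g\in\Sim$ put $v_i(g)=\EE[Dg_i|\F_{t_{i+1}}]-\EE[Dg_i|\F_{t_i}]$ and $w_i=n\wedge L_{t_i}^{-2}$. Apply \eqref{eq:key} to the martingale with $M_T=\sum_iw_iv_i(g)$. The left-hand side equals $S:=\sum_i\EE[w_iv_i(g)^2]$. Since $L$ decreases,
\[
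\|L_-\cdot M\|^2\le\sum_i\EE[L_{t_i}^2w_i^2v_i(g)^2]\le S .
\]
Hence $S\le9$. Letting $n\to\infty$ and using $L^2\le4D^\F$, we find
\begin{equation}\label{eq:36}
\sum_i\EE\big[v_i(g)^2/D^\F_{t_i}\big]\le36,\qquad g\in\Sim .
\end{equation}

Let $\nu=D\PP/\EE[D]$. Given $g\in\Sim$, define $g'\in\Sim$ by $g'_i=(g_i-\EE^\nu[g_i|\F_{t_i}])/2$. Then $v_i(g')=\EE[Dg_i'|\F_{t_{i+1}}]$, so $|v_i(g')|\le D^\F_{t_{i+1}}$. By Bayes' formula, the sum in \eqref{eq:defect} equals
\[
\frac4{\EE[D]}\sum_i\EE\big[v_i(g')^2/D^\F_{t_{i+1}}\big].
\]
We claim that
\[
\frac{v_i(g')^2}{D^\F_{t_{i+1}}}\le 2\,\frac{v_i(g')^2+(D^\F_{t_{i+1}}-D^\F_{t_i})^2}{D^\F_{t_i}} .
\]
This is clear where $D^\F_{t_{i+1}}\ge D^\F_{t_i}/2$. Elsewhere the left-hand side is at most $D^\F_{t_i}/2$, and the right-hand side is at least $D^\F_{t_i}/2$. Since $D^\F_{t_{i+1}}-D^\F_{t_i}=v_i(1)$, two applications of \eqref{eq:36} give $\D(\nu)\le576/\EE[D]$.
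\end{proof}

\subsection{The continuous case}
Suppose now that $\M$ is separable and that all its elements are continuous. By \cite{KW67} there are finitely or countably many orthogonal martingales $X^k\in\M$ such that the space $\M_0$ of finite sums $\sum_kH^k\cdot X^k$, with bounded $\F$-predictable $H^k$, is dense in $\M$. We normalize them so that $\sum_k\|X^k\|^2<\infty$. Put $C=\sum_k\langle X^k\rangle$, and write $\langle X^k\rangle=\sigma_k^2\cdot C$ with $\sigma_k\ge0$. The source has one Brownian motion for each $k$.

Under a plan $\pi\in\Pi_C(\gamma,\nu)$, each $M=\sum_kH^k\cdot X^k$ in $\M_0$ has a counterpart $M^\pi=\sum_k(H^k\sigma_k)\cdot W^k$. It is driven by the source and has the same bracket as $M$. We define
\[
\T(\pi):=\sup\big\{\EE^\pi[V_T(M-M^\pi)]^2:\ M\in\M_0,\ \EE^\nu[\langle M\rangle_T]\le1\big\}.
\]
By \eqref{eq:LpLq}, this is the cost $\T_2$ when there is a single $X^k$ and $\nu$ has bounded density.

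\begin{theorem}[Continuous filtrations and duality]\label{thm:cont}
The $H'$-hypothesis holds if and only if $\inf_{\pi\in\Pi_C(\gamma,\nu)}\T(\pi)<\infty$ for some $\nu\sim\PP$ with bounded density. Moreover there is no duality gap:
\[
\min_{\pi\in\Pi_C(\gamma,\PP)}\T(\pi)=\D(\PP).
\]
\end{theorem}

\begin{proof}
Let $\nu\sim\PP$ have bounded density. We first show that
\begin{equation}\label{eq:duality}
\min_{\pi\in\Pi_C(\gamma,\nu)}\T(\pi)^{1/2}=\sup\big\{\EE^\nu[(g\cdot M)_T]:\ g\in\Sim,\ M\in\M_0,\ \EE^\nu[\langle M\rangle_T]\le1\big\}.
\end{equation}
For any causal $\pi$, the process $M^\pi$ is a square-integrable $\HH$-martingale. Hence $\EE^\nu[(g\cdot M)_T]\le\EE^\pi[V_T(M-M^\pi)]$, which gives ``$\ge$''.

Conversely, suppose that the right-hand side of \eqref{eq:duality} is finite. By (A2), each $M\in\M_0$ is a $\G$-semimartingale, and its $(\nu,\G)$-drift $A$ satisfies $\EE^\nu[V_T(A)]=\sup_g\EE^\nu[(g\cdot M)_T]$. Apply Lemma~\ref{lem:clock}(b) to the $(\nu,\G)$-martingale parts $\xi^k$ of the $X^k$. Under the resulting plan we have $M-M^{\hat\pi}=A$ for every $M\in\M_0$. This proves \eqref{eq:duality}. For $\nu=\PP$, density of $\M_0$ and \eqref{eq:defect2} give the stated identity.

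Suppose that \eqref{eq:duality} is finite. Since $d\nu/d\PP$ is bounded, there is a constant $c$ with $\EE^\nu[(g\cdot M)_T]\le c\|M\|$ for all $g\in\Sim$ and $M\in\M_0$. By density this holds for all $M\in\M$. The $H'$-hypothesis follows from (A2) and (A5).

Suppose that the $H'$-hypothesis holds, and take $\nu=D\PP/\EE[D]$ as in the previous proof. For $M\in\M$ we have
\[
\|L_-\cdot M\|^2\le4\,\EE\Big[\int D^\F_-\,d\langle M\rangle\Big]=4\,\EE[D\langle M\rangle_T].
\]
So \eqref{eq:key} shows that \eqref{eq:duality} is finite.
\end{proof}

\section{Limits of the transport approach}\label{sec:limits}

To prove impossibility results we must say what a transport characterization is. We choose a wide definition. Let $\mu$ be a law on the space $\mathbb D$ of c\`adl\`ag paths on $[0,T]$. A \emph{realization} of $\mu$ is a filtered probability space $(\Y,\G,\PP)$ with an adapted process $X$ of law $\mu$. In this section $\F$ is always the natural filtration of $X$.

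\begin{definition}[Transport criterion]
A \emph{criterion} consists of a source $(\X,\F^\X,\lambda)$ on $[0,T]$ with trivial $\F^\X_0$, and a set $\mathfrak S$ of probability measures on $\X\times\mathbb D$. A realization \emph{passes} the criterion if there are $\nu\sim\PP$ and a causal plan from $\lambda$ to $(\G,\nu)$ under which the law of $(x,X)$ is in $\mathfrak S$. The criterion \emph{decides} a property if it is passed by exactly those realizations that have the property. It is \emph{linear} if $\mathfrak S$ consists of the measures that integrate at least one function from a given family of Borel costs $c:\X\times\mathbb D\to[0,\infty]$.
\end{definition}

For Wiener measure, Theorem~\ref{thm:main} provides a linear criterion that decides whether $X$ is a $\G$-semimartingale, and a criterion that decides the $H'$-hypothesis. Note that under any causal plan the source is independent of $\G_0$, by \eqref{eq:causal} with $t=0$.

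\subsection{Linear costs}

\begin{theorem}\label{thm:nolinear}
No linear criterion decides the $H'$-hypothesis for Brownian motion.
\end{theorem}

\begin{proof}
Let $(U,B)$ be the coordinates on $\Y=(0,T]\times C[0,T]$. Under $\PP$, let $U$ be uniform and $B$ an independent Brownian motion. Let $\G$ be the augmentation of $\G^0_t=\sigma(U,B_U,B_s:s\le t)$. The drift of $B$ has density $\IND_{\{t<U\}}(B_U-B_t)/(U-t)$. Hence
\[
a_t=\frac1T\int_t^T\varkappa\,(u-t)^{-1/2}du ,
\]
which is bounded. By Theorems~\ref{thm:fixed} and~\ref{thm:main}, the $H'$-hypothesis holds.

Suppose that a linear criterion decides the $H'$-hypothesis. Then there are $\nu\sim\PP$, a causal plan $\pi$, and a cost $c$ in the family with $\EE^\pi[c(x,B)]<\infty$. Let $\pi^u$ and $\PP^u$ be the conditional laws of $\pi$ and $\PP$ given $U=u$. For a.e.\ $u$, the cost is finite under $\pi^u$, and the second marginal of $\pi^u$ is equivalent to $\PP^u$.

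In \eqref{eq:causal} we may multiply $g$ by any bounded function of $U$. So, for a.e.\ $u$, \eqref{eq:causal} holds under $\pi^u$ simultaneously for all $t$ with $t/T$ rational, and all indicators $f$ and $g$ from countable algebras generating the Borel sets of $\X$ and $\G_t^0$, respectively. The choice $t=0$, $g=1$ shows that the first marginal of $\pi^u$ is $\lambda$. The monotone class theorem and backward martingale convergence then extend \eqref{eq:causal} to all $f$, $g$ and $t$. Thus $\pi^u$ is causal.

It follows that the realization given by $\PP^u$ and the augmentation of $\G^0$ passes the criterion. But this is the initial enlargement by $B_u$, for which the $H'$-hypothesis fails \cite{JY79}.
\end{proof}

\subsection{Processes with jumps}
Our counterexamples use a Riesz product construction. It reveals information about some martingales without affecting those orthogonal to them.

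\begin{lemma}\label{lem:signs}
On a filtered probability space $(\Omega,\HH,P)$, let $N^1,N^2,\dots$ be martingales with $N^k_0=0$, $|N^k|\le1$ and $[N^k,N^l]=0$ for $k\ne l$. Extend the space by signs $\eta_k\in\{-1,1\}$ that are conditionally independent given $\HH_T$, with conditional means $N^k_T$. Then every square-integrable $\HH$-martingale $M$ with $\langle M,N^k\rangle=0$ for all $k$ is a martingale in $\HH\vee\sigma(\eta_1,\eta_2,\dots)$.
\end{lemma}

\begin{proof}
Fix $e\in\{-1,1\}^n$, and put $\rho=\prod_{k\le n}(1+e_kN^k)$. Since the brackets vanish, $\rho-1$ is a sum of integrals of bounded predictable processes against the $N^k$. So $\rho$ and $M\rho$ are martingales. For $s<t$ and bounded $\HH_s$-measurable $g$,
\[
\EE^P\big[(M_t-M_s)\,g\,\IND_{\{(\eta_1,\dots,\eta_n)=e\}}\big]=2^{-n}\,\EE^P\big[g\,(M_t\rho_t-M_s\rho_s)\big]=0 .
\]
The monotone class theorem and the right-continuity of $M$ complete the proof.
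\end{proof}

Let $\mu$ be the law of a real L\'evy process with L\'evy measure $K$, and put
\[
I_+=\int_{(0,1]}z\,K(dz),\qquad I_-=\int_{[-1,0)}|z|\,K(dz).
\]
The jumps are summable if and only if $I_++I_-<\infty$. The \emph{total variation criterion} has source $(\mathbb D,\mu)$ with the canonical filtration, and requires $V_T(X-x)<\infty$ a.s. We ask for a.s.\ finiteness rather than integrability so that large jumps play no role.

\begin{theorem}[L\'evy processes]\label{thm:levy}
\leavevmode
\begin{itemize}
\item[(i)] The total variation criterion decides whether $X$ is a $\G$-semimartingale if and only if $I_++I_-<\infty$.
\item[(ii)] If $I_+=I_-=\infty$, then no criterion decides whether $X$ is a $\G$-semimartingale.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{(i), sufficiency.} Suppose that a realization passes. The source is a L\'evy process in the joint filtration, so $X$ is a semimartingale there. By (A1), $X$ is a $\G$-semimartingale.

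Conversely, let $I_++I_-<\infty$. Then $X=\sigma B+J$, where $B$ is a Brownian motion and $J$ is an independent L\'evy process of finite variation. If $X$ is a $\G$-semimartingale, so is $\sigma B$. Its martingale part is $\sigma\xi$ for a $\G$-Brownian motion $\xi$; if $\sigma=0$ this term is absent. Adjoin an independent copy $J'$ of $J$. Then $x=\sigma\xi+J'$ has law $\mu$ and is a L\'evy process in the product filtration. The law of $(x,y)$ is a causal plan with $V_T(X-x)<\infty$.

\emph{(i), necessity.} By symmetry we may assume $I_+=\infty$. Choose pairwise disjoint compact intervals $E_n,E_n'\subset(0,1]$, $n\geq 1$, such that $b_n:=\max E'_n\le\frac12\min E_n$ and
\[
m_n:=\int_{E_n}z\,dK\ge n,\qquad m_n':=\int_{E'_n}z\,dK\ge n .
\]
Put $\phi_n=n(\IND_{E_n}/m_n-\IND_{E_n'}/m_n')$ and $f_n(z)=(z-b_n)^+\wedge1$. Then $|\phi_n|\le1$, the function $f_n$ is $1$-Lipschitz, and
\[
\int z\,\phi_n\,dK=0,\qquad\int f_n\phi_n\,dK\ge\frac n2,\qquad\int f_n^2\,dK\le k_0:=\int(z^2\wedge1)\,dK .
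\]
For a bounded function $h$ vanishing near $0$, write $X^h_t=\sum_{s\le t}h(\Delta X_s)-t\int h\,dK$.

For each $n$, split $(0,T]$ into finitely many intervals $Q$ with $|Q|\,K(E_n\cup E_n')\le1$. Let $Q^*$ be the part of $Q$ up to and including the first jump of $X$ with size in $E_n\cup E'_n$. If there is no such jump, $Q^*=Q$. Then $\EE[|Q^*|]\ge|Q|/e$. The finite variation martingales $N^{n,Q}=\frac12\IND_{Q^*}\cdot X^{\phi_n}$ are bounded by $1$ and have no common jumps. Let $\eta_{n,Q}$ be the signs of Lemma~\ref{lem:signs}, and let $\G=\F\vee\sigma(\eta)$.

Up to a finite variation process, $X$ is the square-integrable martingale $M$ formed by its Brownian part and its compensated jumps of size at most $1$. Since $\int z\phi_n\,dK=0$, we have $\langle M,N^{n,Q}\rangle=0$. By the lemma, $X$ is a $\G$-semimartingale.

Write $\Delta_Q$ for the increment over $Q$, and set $S_n(X)=\sum_Q\eta_{n,Q}\,\Delta_QX^{f_n}$. The summands are independent, and
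\[
\EE[\eta_{n,Q}\,\Delta_QX^{f_n}]=\EE[N^{n,Q}_T\,\Delta_QX^{f_n}]=\tfrac12\,\EE[|Q^*|]\int f_n\phi_n\,dK\ge\frac{n|Q|}{4e}.
\]
So $S_n(X)$ has mean at least $nT/(4e)$ and variance at most $k_0T$. It therefore tends to $\infty$ in probability, under every $\nu\sim\PP$. Under a causal plan the source $x$ is independent of $\eta$, so $\EE^\pi[S_n(x)^2]\le k_0T$. Finally,
\[
|S_n(X)-S_n(x)|\le\sum_{t\le T}|f_n(\Delta X_t)-f_n(\Delta x_t)|\le V_T(X-x).
\]
Hence $V_T(X-x)=\infty$ a.s.\ under every causal plan, and this realization does not pass.

\emph{(ii).} Since $I_+=I_-=\infty$, there are finite measures $K_n$ on $[-1,1]$ with $\sum_nK_n\le K$ and $\int z^+dK_n=\int z^-dK_n=1$. Realize $X$ as $X^0+\sum_{n\ge1}X^n$, with independent L\'evy processes as summands, where $X^n$ is compound Poisson with L\'evy measure $K_n$ for $n\ge1$. Enumerate the jump times of $X^1,X^2,\dots$ as $T_1,T_2,\dots$, first by the index $n$ and then in increasing order. Let $\G$ be generated by all the summands and enlarged at time $0$ by the jump times of each $X^n$, $n\ge1$.

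The jump sizes of each $X^n$ are centred and independent of the jump times. So $\sum_{n\ge1}X^n$ is a square-integrable $\G$-martingale, and $X$ is a $\G$-semimartingale. The $T_k$ are distinct and $\G_0$-measurable, and their laws have no atoms. Moreover, almost surely,
\begin{equation}\label{eq:jumps}
\sum_k|\Delta X_{T_k}|=\infty,\qquad\sum_k|\Delta X_{T_k}|^2<\infty .
\end{equation}

Suppose that this realization passes some criterion, with measure $\nu$, plan $\pi$ and joint filtration $\J$. We construct a second realization that passes the same criterion, but in which $X$ is not a semimartingale. Put
\[
\epsilon_k=\operatorname{sgn}\Delta X_{T_k},\qquad\bar\epsilon_k=\EE^\pi[\epsilon_k|\J_{T_k-}],\qquad N^k=\tfrac12(\epsilon_k-\bar\epsilon_k)\IND_{[T_k,T]} .
\]
The times $T_k$ are predictable and distinct, so the $N^k$ satisfy the assumptions of Lemma~\ref{lem:signs} under $(\pi,\J)$. Let $\eta_k$ be the corresponding signs, $\nu'$ the law of $(x,y,\eta)$, and $\G'=\J\vee\sigma(\eta)$. Under $\PP'=\frac{d\PP}{d\nu}(y)\,\nu'$ the process $X$ has law $\mu$. This is the second realization, and $\nu'\sim\PP'$.

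Let $M$ be a bounded c\`adl\`ag martingale of the source. It is a $\J$-martingale by causality. Each of its paths has countably many jumps, while $T_k$ is independent of the source and has no atoms. Hence $\Delta M_{T_k}=0$ a.s., and so $[M,N^k]=0$. By the lemma, $M$ is a $(\nu',\G')$-martingale. The coupling of $x$ with $(x,y,\eta)$ is therefore causal for $\G'$. It gives $(x,X)$ the same law as $\pi$ does, so the second realization passes.

The variables $h_k=\bar\epsilon_k+2\eta_k$ are $\G'_{T_k-}$-measurable and bounded by $3$. Given $(x,y)$, they are independent, with mean $\epsilon_k$ and variance at most $4$. By \eqref{eq:jumps}, the sums $\sum_{k\le n}h_k\Delta X_{T_k}$ tend to $\infty$ a.s. These sums are the integrals against $X$ of the uniformly bounded $\G'$-predictable processes $\sum_{k\le n}h_k\IND_{[T_k]}$. For a semimartingale such integrals are bounded in probability. Thus $X$ is not a $\G'$-semimartingale.
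\end{proof}

\begin{remark}[Scope of the results]
Theorem~\ref{thm:levy} is a complete dichotomy for symmetric L\'evy processes: a criterion exists if and only if the jumps are summable. When exactly one of $I_\pm$ is infinite, we have shown only that the total variation criterion fails. The counterexamples of this section use enlargements with $\G_T\neq\F_T$. Theorem~\ref{thm:main} covers such enlargements, but the setting of \cite{ABZ20} does not. For filtrations with jumps we have characterized the $H'$-hypothesis by the dual quantity $\D$, and we do not have a corresponding primal problem.
\end{remark}

\appendix
\section{Tools from stochastic analysis}
All filtrations satisfy the usual conditions. For (A1)--(A3) and (A5) see \cite[Ch.~VI--VIII]{DM80} and \cite[Ch.~II--IV]{Pro04}.

\begin{itemize}
\item[(A1)] A semimartingale remains one in any smaller filtration to which it is adapted \cite{Str77}, and under any equivalent measure. Its quadratic variation is unaffected by these operations. So are its integrals of bounded processes that are predictable in the smaller filtration.

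\item[(A2)] An integrable c\`adl\`ag $\G$-adapted process $M$ is a \emph{quasimartingale} if $\sup_{g\in\Sim}\EE[(g\cdot M)_T]<\infty$. It is then a semimartingale. If moreover $\sup_t|M_t|$ is integrable, then $M$ is special, and the supremum equals $\EE[V_T(A)]$, where $A$ is the drift.

\item[(A3)] If $M=\tilde M+A$ is a special semimartingale null at $0$, with $\EE[[M]_T]<\infty$, then $\EE[[\tilde M]_T]\le4\,\EE[[M]_T]$. Indeed, $\Delta A$ is the predictable projection of $\Delta M$, so $\EE[[A]_T]\le\EE[[M]_T]$.

\item[(A4)] If a convex set $\mathcal K$ of nonnegative random variables is bounded in probability, then there is a random variable $Z$ with $0<Z\le1$ and $\EE[Zf]\le1$ for all $f\in\mathcal K$; see \cite[Lemma 2.3]{BS99}.

\item[(A5)] Every semimartingale is the sum of an adapted finite variation process and a locally bounded local martingale. A process that is locally a semimartingale is a semimartingale. Hence the $H'$-hypothesis holds as soon as all square-integrable $\F$-martingales are $\G$-semimartingales.
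\end{itemize}

\end{document}
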